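\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NN}{\mathfrak{N}}

\title{An elementary proof of the variational description\\ of uniform Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anikushin proved that the sum of the first $m$ uniform Lyapunov exponents of a cocycle in a Hilbert space is the infimum of its maximal infinitesimal growth rates in adapted metrics on the $m$-th exterior power. His proof uses an ergodic variational principle and the multiplicative ergodic theorem in infinite dimensions. We replace both by two chains of norm inequalities, which show that passing to a Lyapunov metric does not change the largest uniform exponent. The proof is self-contained. It also removes two hypotheses of the theorem: quasi-compactness of the cocycle and existence of a compact attractor in the base.
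\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the uniform growth of lengths and volumes under a linear cocycle $\Xi$ in continuous time. The growth rate of $m$-dimensional volumes is the sum of the first $m$ uniform Lyapunov exponents, and upper bounds for such sums lead to dimension estimates for attractors, see \cite{Temam}. To obtain a bound, one chooses a metric, differentiates volumes along trajectories, and maximizes the logarithmic derivative. The result depends on the metric, so one wants to know whether a good choice makes the loss arbitrarily small.

For invertible finite-dimensional cocycles over a compact base, this was confirmed by Kawan, Matveev, and Pogromsky \cite{KMP}, who used ideas of Bochi \cite{Bochi}. Anikushin \cite[Theorems 2.4 and 3.1]{Anikushin} treated noninvertible cocycles in infinite dimensions by allowing noncoercive metrics on exterior powers. His formula reads
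\begin{equation}\label{eq:intro}
\lambda_1(\Xi)+\dots+\lambda_m(\Xi)=\inf_{\mm\in\NN(\Xi_m)}\alpha^+_{\mm}(\Xi_m).
\end{equation}
Here $\Xi_m$ is the cocycle induced on the $m$-th exterior power, $\alpha^+_\mm$ is the maximized logarithmic derivative in the metric $\mm$, and the class $\NN$ is recalled in Section \ref{sec:banach}. It is assumed in \cite{Anikushin} that $\Xi_m$ is uniformly quasi-compact and that the whole base is attracted to a compact set.

The infimum is approached by Lyapunov metrics, which average the original norm along trajectories. In general they are not equivalent to the original norm, and the main difficulty is to show that they do not underestimate the largest exponent. In \cite[Theorem 2.3]{Anikushin}, this is done by finding a single trajectory that grows at the maximal rate. The problem is first reduced to the attractor. A continuous-time version of the subadditive variational principle from \cite{Morris}, together with Kingman's theorem, then gives a maximizing ergodic measure. Finally, the multiplicative ergodic theorem of Thieullen \cite{Thieullen} gives the trajectory. The two additional assumptions serve these steps.

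We avoid the search for a trajectory by comparing operator norms directly. A Lyapunov norm of a vector is bounded above by a multiple of its original norm, and below by a multiple of the original norm of its image a fixed time later. Hence the operator norms in the two metrics bound each other up to a constant factor and a constant shift of time, neither of which affects an exponential rate.

The ingredients of this argument are known. Integral Lyapunov functionals for semigroups go back to Datko \cite{Datko} and Pazy \cite{Pazy}; see \cite{MW,MR} for later work on the noncoercive case. The lower bound just mentioned is a standard first step in proofs of theorems of Datko--Pazy type, for example that of Hante and Sigalotti \cite[Section 3]{HS}, and in control theory it is the simplest case of final state observability \cite{TW}. It even occurs in the proof of \cite[Theorem 2.3]{Anikushin}, where it is applied to the one extremal trajectory. The choice of the metric and the way we check its regularity also follow \cite[Theorem 2.2]{Anikushin}. Our contribution is the observation that the lower bound, applied to all trajectories at once, makes the ergodic part of the proof and its hypotheses unnecessary. None of the results just cited is used in our proofs.

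The note is organized as follows. In Section \ref{sec:banach}, we prove the comparison of operator norms (Lemma \ref{lem:lag}), apply it to Lyapunov metrics (Theorem \ref{th:metric}), and obtain the variational description of the largest exponent in Banach spaces (Theorem \ref{th:banach}). In Section \ref{sec:hilbert}, we deduce \eqref{eq:intro} for every uniformly continuous linear cocycle in a Hilbert space (Theorem \ref{th:hilbert}). The trace formula and the estimates for delay equations, which occupy the later sections of \cite{Anikushin}, are not discussed here.

\section{Lyapunov metrics and the largest uniform exponent for cocycles in Banach spaces}
\label{sec:banach}

We begin with the definitions of \cite{Anikushin}, in a shorter notation. Let $\vartheta$ be a continuous semiflow on a nonempty metric space $\Q$, and let $(\E,\|\cdot\|)$ be a nonzero real or complex Banach space. A \emph{uniformly continuous linear cocycle} $\Xi$ in $\E$ over $(\Q,\vartheta)$ is a family of bounded linear operators $\Xi^t_q$ in $\E$, where $t\ge0$ and $q\in\Q$, such that
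\begin{description}
\item[(C1)] $\Xi^0_q=\operatorname{Id}$ and $\Xi^{t+s}_q=\Xi^t_{\vartheta^s(q)}\Xi^s_q$ for all $t,s\ge0$ and $q\in\Q$;
\item[(C2)] $\Xi^t_q\xi$ is jointly continuous in $(t,q,\xi)$;
\item[(C3)] for each fixed $t$, the operator $\Xi^t_q$ is norm continuous in $q$;
\item[(C4)] the function $a(t):=\sup_{q\in\Q}\|\Xi^t_q\|$ is bounded on $[0,1]$.
\end{description}

By (C1), we have $a(t+s)\le a(t)a(s)$. Thus $a$ is bounded on bounded intervals, and the \emph{largest uniform Lyapunov exponent}
\[
\lambda_1(\Xi):=\lim_{t\to+\infty}\frac{\ln a(t)}{t}\in[-\infty,+\infty)
\]
exists.\footnote{We put $\ln0=-\infty$. For $t\ge\tau>0$ we have $a(t)\le a(\tau)^{\lfloor t/\tau\rfloor}\sup_{[0,\tau]}a$. So the upper limit is at most $\inf_{\tau>0}\tau^{-1}\ln a(\tau)$, which is at most the lower limit. This is Fekete's argument.}

A \emph{metric} is a family $\nn=\{\nn_q\}_{q\in\Q}$ of norms on $\E$. It is \emph{uniformly weaker} than $\|\cdot\|$ if $\nn_q(\xi)\le K\|\xi\|$ with $K$ independent of $q$ and $\xi$. It is \emph{continuous} if, for every $q$, we have $\sup_{\|\xi\|=1}|\nn_{q'}(\xi)-\nn_q(\xi)|\to0$ as $q'\to q$. Lengths along trajectories and operator norms in this metric are described by
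\[
\ell_{q,\xi}(t):=\nn_{\vartheta^t(q)}(\Xi^t_q\xi),
\qquad
a_\nn(t):=\sup\{\ell_{q,\xi}(t) \mid q\in\Q,\ \nn_q(\xi)=1\}.
\]
The metric is \emph{admissible} if the limit $\lambda_\nn(\Xi):=\lim_{t\to+\infty}t^{-1}\ln a_\nn(t)$ exists in $[-\infty,+\infty]$.

The cocycle \emph{admits infinitesimal growth exponents} with respect to $\nn$ if there are dense subspaces $\mathcal N(q)\subset\E$ such that
\begin{description}
\item[(G1)] $\Xi^t_q\mathcal N(q)\subset\mathcal N(\vartheta^t(q))$ for all $t\ge0$ and $q\in\Q$;
\item[(G2)] for all $q\in\Q$ and $\xi\in\mathcal N(q)$, the function $\ell_{q,\xi}$ is absolutely continuous on bounded intervals and has a finite right derivative at $0$.
\end{description}
These exponents and the \emph{maximized exponent} are then given by
\[
\alpha_\nn(q;\xi):=\frac{\ell'_{q,\xi}(0+)}{\nn_q(\xi)},
\qquad
\alpha^+_\nn(\Xi):=\sup\{\alpha_\nn(q;\xi)\mid q\in\Q,\ 0\ne\xi\in\mathcal N(q)\}.
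\]

Let $\NN(\Xi)$ consist of the continuous, uniformly weaker, admissible metrics $\nn$ for which $\alpha^+_\nn(\Xi)$ is defined and $\lambda_\nn(\Xi)\ge\lambda_1(\Xi)$. When $\E$ is a Hilbert space, the norms $\nn_q$ must also come from inner products. This is the class in \cite[Theorem 2.4]{Anikushin}.

We say that $\nn$ is \emph{equivalent to $\|\cdot\|$ with lag} $\tau\ge0$ if there is $K>0$ such that
\begin{equation}\label{eq:lag}
K^{-1}\|\Xi^\tau_q\xi\|\le\nn_q(\xi)\le K\|\xi\|
\qquad\text{for all } q\in\Q \text{ and } \xi\in\E.
\end{equation}
For $\tau=0$ this is the usual uniform equivalence. The following lemma takes the place of the ergodic theory in \cite{Anikushin}. Its mechanism is the familiar one by which $AB$ and $BA$ have the same spectral radius, and the word ``lag'' is borrowed from shift equivalence \cite{Williams}.

\begin{lemma}\label{lem:lag}
If $\nn$ is equivalent to $\|\cdot\|$ with some lag, then $\nn$ is admissible and $\lambda_\nn(\Xi)=\lambda_1(\Xi)$.
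\end{lemma}

\begin{proof}
For $t\ge\tau$, it follows from \eqref{eq:lag} and (C1) that
\begin{gather*}
\ell_{q,\xi}(t)\le K\|\Xi^t_q\xi\|\le K a(t-\tau)\|\Xi^\tau_q\xi\|\le K^2a(t-\tau)\,\nn_q(\xi),\\
\|\Xi^{t+\tau}_q\xi\|\le K\ell_{q,\xi}(t)\le K a_\nn(t)\,\nn_q(\xi)\le K^2a_\nn(t)\|\xi\|.
\end{gather*}
Hence $K^{-2}a(t+\tau)\le a_\nn(t)\le K^2a(t-\tau)$. Take logarithms, divide by $t$, and let $t\to+\infty$.
\end{proof}

Next we apply the lemma to Lyapunov metrics. Note that for any real $\nu>\lambda_1(\Xi)$, the inequality $a(T)\le e^{\nu T}$ holds for all sufficiently large $T$.

\begin{theorem}\label{th:metric}
Let $\Xi$ be a uniformly continuous linear cocycle in $\E$, and let $\nu\in\mathbb R$ and $T\in(0,\infty)$ satisfy $a(T)\le e^{\nu T}$. Then the Lyapunov metric
\begin{equation}\label{eq:metric}
\nn_q(\xi):=\left(\frac1T\int_0^T\|e^{-\nu s}\,\Xi^s_q\xi\|^2\,ds\right)^{1/2}
\end{equation}
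is equivalent to $\|\cdot\|$ with lag $T$, belongs to $\NN(\Xi)$ with $\mathcal N(q)=\E$, and satisfies
\[
\lambda_\nn(\Xi)=\lambda_1(\Xi)\qquad\text{and}\qquad\alpha^+_\nn(\Xi)\le\nu.
\]
\end{theorem}

\begin{proof}
Replacing $\Xi^t_q$ by $e^{-\nu t}\Xi^t_q$ subtracts $\nu$ from all the exponents and does not affect the other properties in question. So we assume that $\nu=0$ and $a(T)\le1$. The function $s\mapsto\Xi^s_q\xi$ is continuous, depends linearly on $\xi$, and equals $\xi$ at $s=0$. Therefore $\nn_q$ is a norm, and it comes from an inner product whenever $\|\cdot\|$ does.

\emph{Equivalence with a lag.} Put $K:=\sup_{[0,T]}a$. Since $\Xi^T_q=\Xi^{T-s}_{\vartheta^s(q)}\Xi^s_q$, we have
\begin{equation}\label{eq:pointwise}
K^{-1}\|\Xi^T_q\xi\|\le\|\Xi^s_q\xi\|\le K\|\xi\|\qquad\text{for all } s\in[0,T].
\end{equation}
Taking the quadratic mean over $s$ gives \eqref{eq:lag} with $\tau=T$. In particular, $\nn$ is uniformly weaker than $\|\cdot\|$. By Lemma \ref{lem:lag}, it is admissible and $\lambda_\nn(\Xi)=\lambda_1(\Xi)$.

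\emph{Infinitesimal growth.} Fix $q$ and $\xi\ne0$, and write $\ell=\ell_{q,\xi}$. By (C1) and $a(T)\le1$,
\[
\ell(t)^2=\frac1T\int_t^{t+T}\|\Xi^s_q\xi\|^2\,ds,
\qquad
\frac{d}{dt}\,\ell(t)^2=\frac{\|\Xi^{t+T}_q\xi\|^2-\|\Xi^t_q\xi\|^2}{T}\le0.
\]
Thus $\ell$ is continuous and nonincreasing, it is $C^1$ on the interval $[0,t_*)$ where it is positive, and it vanishes for $t\ge t_*$ if $t_*$ is finite. The identity $\ell(t)=\ell(0)+\int_0^t\ell'(s)\,ds$ holds for $t<t_*$, and hence for all $t$ by monotone convergence. This proves (G2) with $\mathcal N(q)=\E$, for which (G1) is trivial. Since $\ell'(0+)\le0$, we get $\alpha^+_\nn(\Xi)\le0$.

\emph{Continuity.} By the triangle inequality in $L_2(0,T;\E)$,
\[
\sup_{\|\xi\|=1}|\nn_{q'}(\xi)-\nn_q(\xi)|^2\le\frac1T\int_0^T\|\Xi^s_{q'}-\Xi^s_q\|^2\,ds.
\]
The integrand is a supremum of continuous functions of $s$, so it is lower semicontinuous and thus measurable. It is at most $4K^2$, and by (C3) it tends to zero for each $s$ as $q'\to q$. By dominated convergence, the integral tends to zero.
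\end{proof}

We can now prove \cite[Theorem 2.4]{Anikushin} with no compactness assumptions.

\begin{theorem}\label{th:banach}
Every uniformly continuous linear cocycle $\Xi$ in a Banach space $\E$ satisfies
\[
\lambda_1(\Xi)=\inf_{\nn\in\NN(\Xi)}\alpha^+_\nn(\Xi).
\]
The infimum does not change if it is restricted to metrics equivalent to $\|\cdot\|$ with a lag.
\end{theorem}

\begin{proof}
By Theorem \ref{th:metric}, both infima are at most $\nu$ for every real $\nu>\lambda_1(\Xi)$. Hence they are at most $\lambda_1(\Xi)$, including when $\lambda_1(\Xi)=-\infty$.

Conversely, let $\nn\in\NN(\Xi)$ have $\alpha:=\alpha^+_\nn(\Xi)<+\infty$, and let $\xi\in\mathcal N(q)$. By (G1), we may apply the definition of $\alpha$ to the vector $\Xi^t_q\xi$ over $\vartheta^t(q)$. This gives $\ell'_{q,\xi}(t+)\le\alpha\,\ell_{q,\xi}(t)$ for the right derivative at each $t\ge0$; if that vector is zero, both sides vanish. So the locally absolutely continuous function $e^{-\alpha t}\ell_{q,\xi}(t)$ is nonincreasing, and
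\begin{equation}\label{eq:gronwall}
\nn_{\vartheta^t(q)}(\Xi^t_q\xi)\le e^{\alpha t}\,\nn_q(\xi).
\end{equation}
Both sides are continuous in $\xi$, because $\nn$ is uniformly weaker than $\|\cdot\|$. By density, \eqref{eq:gronwall} holds for all $\xi\in\E$. Therefore $\lambda_1(\Xi)\le\lambda_\nn(\Xi)\le\alpha$.
\end{proof}

\begin{remark}
Lemma \ref{lem:lag} covers all the Lyapunov metrics considered in \cite{Anikushin}, namely
\[
\nn_q(\xi)=\left(\int_0^T\|e^{-\nu s}\,\Xi^s_q\xi\|^p\,ds\right)^{1/p},
\qquad 1\le p<\infty,\quad 0<T\le\infty,\quad \nu>\lambda_1(\Xi).
\]
Indeed, the upper bound in \eqref{eq:lag} holds since $e^{-\nu s}a(s)$ is locally bounded and decays exponentially. For the lower bound, put $\tau=\min\{T,1\}$, write \eqref{eq:pointwise} for the rescaled cocycle with $\tau$ in place of $T$, and integrate its $p$-th power over $[0,\tau]$. Thus $\lambda_\nn(\Xi)=\lambda_1(\Xi)$ for all these metrics. This strengthens \cite[Theorem 2.3]{Anikushin}, which gives $\liminf_{t\to+\infty}t^{-1}\ln a_\nn(t)\ge\lambda_1(\Xi)$ for $T\ge1$ under the two compactness assumptions.
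\end{remark}

In the generality of Theorem \ref{th:banach}, a trajectory growing at the maximal rate need not exist.

\begin{example}
Let $\Q=\E=\mathbb R$, $\vartheta^t(q)=q+t$, and $\Xi^t_q\xi=\xi\cosh(q)/\cosh(q+t)$. Then $a(t)=e^t$, the supremum being approached as $q\to-\infty$. So $\lambda_1(\Xi)=1$, although $t^{-1}\ln|\Xi^t_q\xi|\to-1$ for every $q$ and every $\xi\ne0$.
\end{example}

\section{Adapted metrics on exterior products for cocycles in Hilbert spaces}
\label{sec:hilbert}

Let $\HH$ be a real or complex Hilbert space, and let $m$ be an integer with $1\le m\le\dim\HH$.\footnote{For $m>\dim\HH$ the exterior power is zero, and both sides of \eqref{eq:intro} are $-\infty$ by convention.} The exterior power $\HH^{\wedge m}$ is the closed subspace of antisymmetric tensors in the Hilbert tensor power $\HH^{\otimes m}$. For a bounded operator $L$ in $\HH$, this subspace is invariant under $L^{\otimes m}$. The restriction is denoted by $L^{\wedge m}$, so that
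\[
L^{\wedge m}(\xi_1\wedge\dots\wedge\xi_m)=L\xi_1\wedge\dots\wedge L\xi_m.
\]
An operator acting as $L$ on one tensor factor and as the identity on the others is unitarily equivalent to an orthogonal sum of copies of $L$. Composing $m$ such operators, we obtain
\begin{equation}\label{eq:tensor}
\|L_1\otimes\dots\otimes L_m\|\le\|L_1\|\cdots\|L_m\|.
\end{equation}

Let $\Xi$ be a uniformly continuous linear cocycle in $\HH$. Its \emph{$m$-fold multiplicative compound} $\Xi_m$ is the family of operators $(\Xi^t_q)^{\wedge m}$. We include a proof of the following standard fact.

\begin{lemma}\label{lem:compound}
The family $\Xi_m$ is a uniformly continuous linear cocycle in $\HH^{\wedge m}$.
\end{lemma}

\begin{proof}
Properties (C1)--(C4) pass to closed invariant subspaces, so it suffices to check them for $(\Xi^t_q)^{\otimes m}$. Property (C1) is clear, and (C4) follows from \eqref{eq:tensor}. Changing one factor at a time and using \eqref{eq:tensor}, we get
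\[
\|L^{\otimes m}-M^{\otimes m}\|\le m\max\{\|L\|,\|M\|\}^{m-1}\|L-M\|,
\]
which gives (C3). Finally, $(t,q)\mapsto(\Xi^t_q)^{\otimes m}\eta$ is continuous when $\eta$ is a finite sum of decomposable tensors. Such $\eta$ are dense, and the operators are uniformly bounded for bounded $t$. This gives (C2).
\end{proof}

The \emph{uniform Lyapunov exponents} of $\Xi$ are defined recursively by
\[
\lambda_1(\Xi)+\dots+\lambda_m(\Xi)=\lambda_1(\Xi_m),
\]
where $\lambda_m(\Xi):=-\infty$ if the right-hand side is $-\infty$. We arrive at \cite[Theorem 3.1]{Anikushin}, now without the attractor and without quasi-compactness.

\begin{theorem}\label{th:hilbert}
Let $\Xi$ be a uniformly continuous linear cocycle in $\HH$ over a semiflow $(\Q,\vartheta)$. Then
\[
\lambda_1(\Xi)+\dots+\lambda_m(\Xi)=\lambda_1(\Xi_m)=\inf_{\mm\in\NN(\Xi_m)}\alpha^+_\mm(\Xi_m).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:compound}, Theorem \ref{th:banach} applies to the cocycle $\Xi_m$ in the Hilbert space $\HH^{\wedge m}$.
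\end{proof}

We conclude by noting that the lag cannot be taken to be zero, even under the hypotheses of \cite{Anikushin}. Oliva-Maza and Tomilov \cite[Theorem 1.3]{OT} constructed a nilpotent $C_0$-semigroup $S(t)$ in a Hilbert space, compact for $t>0$, such that $e^{-\alpha t}S(t)$ is not similar to a contraction semigroup for any real $\alpha$. Regard it as a cocycle $\Xi$ over a one-point base, so that $\lambda_1(\Xi)=-\infty$. If $\nn\in\NN(\Xi)$ were equivalent to the original norm and had $\alpha:=\alpha^+_\nn(\Xi)<+\infty$, then by \eqref{eq:gronwall} the semigroup $e^{-\alpha t}S(t)$ would be contractive in an equivalent Hilbert norm, which is impossible. Thus, for this cocycle and $m=1$, the infimum over equivalent metrics is $+\infty$, whereas the infimum over metrics equivalent with a lag is $-\infty$.

\end{document}
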